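\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Contents and Descents of Random Young Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorems of Adin and Roichman on the
expectation and concentration of descent functions on random standard
Young tableaux of a fixed shape. The expectation is obtained by exchanging
consecutive entries, and the concentration by deleting the two largest
entries. No characters, hook formulas or jeu de taquin are needed.
\end{abstract}

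\section{Introduction}

\subsection{Background}

Adin and Roichman \cite{AR} introduced descent functions as a common
generalization of the descent number and the major index of a standard
Young tableau. They found the mean of every such function over the tableaux
of a given shape, and proved concentration around it. Their argument
converts joint probabilities of descents into characters of $S_n$, by a
rule from \cite{Ro}, and then applies the formulas of Frobenius for these
characters.

The closest work to the present one is that of H\"ast\"o \cite{H}, who
computed the mean and the exact variance without characters. His proof uses
a case analysis of the positions of three and of four consecutive entries,
followed by an analysis of the Novelli--Pak--Stoyanovskii bijection
\cite{NPS}. Fang \cite{Fa} used jeu de taquin to prove the Frobenius
formula for a transposition, which amounts to finding the probability of a
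descent at $1$. For the major index, where the $q$-hook formula is
available, much finer limit theorems are known \cite{BKS,MN}.

The proof in this paper starts from the definition of a standard tableau
and quotes only Chebyshev's inequality. It rests on two observations.
First, the difference between the contents of two consecutive entries has
the same mean as its own sign; the descent probability follows by
summation. Second, the numerator of the resulting formula is monotone under
inclusion of diagrams. This bounds the covariances, so that no joint
probability of descents has to be evaluated.

\subsection{Main Results}

Throughout, $\lambda$ is a partition of $n\ge2$, and $T$ is uniformly
distributed over the standard Young tableaux of shape $\lambda$. We write
$E_\lambda$ for expectation and $D(T)$ for the descent set of $T$ (see
Section 2 for definitions). The {\it descent function} attached to
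$f:\mathbb N\to\mathbb R$ is
\[
d_f(T):=\sum_{i\in D(T)}f(i).
\]
The choices $f(i)=1$ and $f(i)=i$ give the descent number and the major
index. Put
\[
c(\lambda):=\frac1{n(n-1)}\left[\binom n2-\sum_r\binom{\lambda_r}2
+\sum_s\binom{\lambda'_s}2\right].
\]
We reprove both main theorems of \cite{AR}.

\begin{main}
For all $\lambda$ and $f$,
\[
E_\lambda[d_f]=c(\lambda)\sum_{i=1}^{n-1}f(i).
\]
\end{main}

\noindent This is proved as Theorem \ref{mean}.

\smallskip

Say that $f$ has {\it strictly polynomial growth} if
$c_1i^\alpha\le f(i)\le c_2i^\alpha$ for all $i\ge n_0$, for some
constants $0<c_1<c_2$, $\alpha\ge0$ and $n_0$. (The definition in
\cite{AR} has $\alpha>0$. Allowing $\alpha=0$ covers the descent number.)

\begin{main}
Fix $0<\delta<1$ and $\varepsilon>0$, and let $f$ have strictly polynomial
growth. If $\lambda_1\le\delta n$, then
\[
d_f(T)=\bigl(1+O(n^{-\frac12+\varepsilon})\bigr)E_\lambda[d_f]
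\]
with probability $1-O(n^{-2\varepsilon})$, uniformly in $\lambda$ and $f$.
\end{main}

\noindent This is proved as Theorem \ref{conc}, where the uniformity is
spelled out. The same proof gives concentration whenever
$n-\lambda_1\to\infty$.

\smallskip

Section 2 fixes notation and describes the effect of exchanging two
consecutive entries. The expectation is computed in Section 3, and
concentration is deduced in Section 4. Section 5, which the proofs do not
use, explains the link with characters.

\section{Preliminaries}

\subsection{Tableaux and Contents}

We identify $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ with its
{\it diagram}, the set of cells $(r,s)$ with $1\le s\le\lambda_r$. The row
index $r$ grows southward and the column index $s$ grows eastward; column
$s$ has length $\lambda'_s$. A {\it standard tableau} places
$1,\dots,n$ in the cells, one in each, increasingly along rows and down
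columns. An entry $i<n$ is a {\it descent} if $i+1$ is in a lower row
than $i$. Let $X_i=X_i(T)$ be $1$ if $i$ is a descent and $0$ otherwise,
so that
\[
d_f=\sum_{i=1}^{n-1}f(i)X_i.
\]

The {\it content} of the cell $(r,s)$ is $s-r$. Let $a_i=a_i(T)$ be the
content of the cell holding $i$. Then $a_1=0$, and summing $(s-1)-(r-1)$
over the diagram gives, for every $T$,
\begin{equation}
a_1+\dots+a_n=\sum_r\binom{\lambda_r}2-\sum_s\binom{\lambda'_s}2.
\tag{2.1}\label{total}
\end{equation}

\begin{lemma}\label{basic}
In every standard tableau:
\begin{itemize}
\item[(i)] entries which differ by $1$ or $2$ have different contents;
\item[(ii)] $i$ is a descent if and only if $a_{i+1}<a_i$;
\item[(iii)] if $|a_{i+1}-a_i|\ge2$, then exchanging $i$ and $i+1$ leaves
the tableau standard.
\end{itemize}
\end{lemma}

\begin{proof}
If one cell is weakly southeast of another, then the rectangle they span
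lies in the diagram, and they hold its largest and smallest entries. Two
cells of equal content span a square with at least four cells. This gives
(i).

For the entries $i$ and $i+1$, such a rectangle can have only two cells.
So there are three possibilities: $i+1$ is immediately east of $i$, and
$a_{i+1}-a_i=1$; it is immediately south of $i$, and $a_{i+1}-a_i=-1$; or
one of the two is strictly north and strictly east of the other, and has
the larger content. In each case (ii) holds. In the last case $i$ and
$i+1$ share no row or column, and every other entry compares in the same
way with both. This gives (iii).
\end{proof}

\subsection{Shifting a Descent}

The exchange in Lemma \ref{basic}(iii) is the Bender--Knuth move
\cite{BK} for standard tableaux. The next lemma is also known: $\varphi_j$
is an elementary dual equivalence in the sense of Haiman \cite{Ha}. For the
invariance of descent probabilities which it implies, compare
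\cite[Prop.~7.19.9]{St}, \cite[Lemma 5.2]{AR} and \cite[Lemma 3.1]{H}.

\begin{lemma}\label{shift}
For $1\le j\le n-2$ there is an involution $\varphi_j$ on the standard
tableaux of shape $\lambda$ which moves no entry smaller than $j$, and
interchanges the values of $X_j$ and $X_{j+1}$.
\end{lemma}

\begin{proof}
If $X_j=X_{j+1}$, do nothing. Otherwise $a_{j+1}$ is the largest or the
smallest of the three distinct integers $a_j,a_{j+1},a_{j+2}$. Among
$j,j+1,j+2$, exchange the entry of largest content with the entry of
smallest content. These two entries are consecutive, since one of them is
$j+1$, and their contents differ by at least $2$. So the new tableau is
standard. The entry $j+1$ has passed to the opposite extreme, so $X_j$ and
$X_{j+1}$ have both changed, and applying the rule again undoes the
exchange.
\end{proof}

\begin{example}
The involution $\varphi_2$ interchanges
\[
\begin{array}{ccc}1&2&4\\3&5\end{array}
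\qquad\text{and}\qquad
\begin{array}{ccc}1&2&3\\4&5\end{array}.
\]
Here $(a_2,a_3,a_4)$ changes from $(1,-1,2)$ to $(1,2,-1)$, and
$(X_2,X_3)$ from $(1,0)$ to $(0,1)$.
\end{example}

\section{Expectation}

The following identity takes the place of the character formulas in
\cite{AR} and of the hook bijection in \cite{H}.

\begin{lemma}\label{step}
For $1\le i<n$,
\[
E_\lambda[a_{i+1}-a_i]=1-2E_\lambda[X_i].
\]
\end{lemma}

\begin{proof}
Let $\Delta:=a_{i+1}-a_i$. By Lemma \ref{basic}(i) and (ii),
$\sgn\Delta=1-2X_i$. The quantity $\Delta-\sgn\Delta$ vanishes when
$|\Delta|=1$. On the tableaux with $|\Delta|\ge2$, exchanging $i$ and
$i+1$ is an involution which negates it. Hence its mean is zero.
\end{proof}

\begin{theorem}\label{mean}
$E_\lambda[X_i]=c(\lambda)$ for $1\le i<n$. Consequently
$E_\lambda[d_f]=c(\lambda)\sum_{i=1}^{n-1}f(i)$ for every $f$.
\end{theorem}

\begin{proof}
By Lemma \ref{shift}, all the $X_i$ have the same mean $p$. Since $a_1=0$,
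Lemma \ref{step} gives $E_\lambda[a_i]=(i-1)(1-2p)$. Summing over
$1\le i\le n$ and using \eqref{total},
\[
\sum_r\binom{\lambda_r}2-\sum_s\binom{\lambda'_s}2=\binom n2(1-2p).
\]
Thus $p=c(\lambda)$.
\end{proof}

\section{Concentration}

We now bound the variance by applying Theorem \ref{mean} to smaller shapes.
The definition of $c(\lambda)$ may be read as a count of unordered pairs of
cells of $\lambda$:
\begin{equation}
n(n-1)\,c(\lambda)=\#\{\text{pairs in different rows}\}
+\#\{\text{pairs in one column}\}.
\tag{4.1}\label{pairs}
\end{equation}
The right hand side cannot increase when cells are deleted. Also, each cell
has at least $n-\lambda_1$ cells outside its row, so
\begin{equation}
c(\lambda)\ge\frac{n-\lambda_1}{2n}.
\tag{4.2}\label{lower}
\end{equation}

\begin{lemma}\label{joint}
If $1\le i$ and $i+2\le j<n$, then
\[
E_\lambda[X_iX_j]\le\frac{n(n-1)}{(n-2)(n-3)}\,c(\lambda)^2.
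\]
\end{lemma}

\begin{proof}
The involutions $\varphi_j,\dots,\varphi_{n-2}$ move neither $i$ nor
$i+1$, so
\[
E_\lambda[X_iX_j]=E_\lambda[X_iX_{j+1}]=\dots=E_\lambda[X_iX_{n-1}].
\]
Condition on the position of $n-1$ and the position of $n$. This determines
$X_{n-1}$. The other entries, which include $i$ and $i+1$, form a uniformly
distributed standard tableau of the remaining shape $\mu\subset\lambda$. By
Theorem \ref{mean} and \eqref{pairs}, the conditional mean of $X_i$ is
\[
c(\mu)\le\frac{n(n-1)}{(n-2)(n-3)}\,c(\lambda).
\]
Multiply by $X_{n-1}$ and take expectations.
\end{proof}

\begin{proposition}\label{var}
For all $\lambda$ and $f$,
\[
\Var_\lambda[d_f]\le16\,c(\lambda)\sum_{i=1}^{n-1}f(i)^2.
\]
\end{proposition}

\begin{proof}
Write $p=c(\lambda)\in[0,1]$. If $|i-j|\le1$, then
$\Cov(X_i,X_j)\le E_\lambda[X_i]=p$. If $|i-j|\ge2$, then $n\ge4$, and
Lemma \ref{joint} gives
\[
\Cov(X_i,X_j)\le\frac{4n-6}{(n-2)(n-3)}\,p^2\le\frac{5p}{n-3}.
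\]
Denote these upper bounds by $b_{ij}=b_{ji}\ge0$. Each $i$ has at most $3$
partners $j$ of the first kind and at most $n-3$ of the second, so
$\sum_jb_{ij}\le8p$. Hence, for $f\ge0$,
\[
\Var_\lambda[d_f]\le\sum_{i,j}b_{ij}f(i)f(j)
\le\sum_{i,j}b_{ij}\,\frac{f(i)^2+f(j)^2}2\le8p\sum_if(i)^2.
\]
For general $f$, apply this to its positive and negative parts, and use
$\Var[Y-Z]\le2\Var[Y]+2\Var[Z]$.
\end{proof}

\begin{theorem}\label{conc}
Fix $0<\delta<1$ and $\varepsilon>0$. Let $f$ have strictly polynomial
growth with constants $c_1,c_2,\alpha,n_0$, and let $M\ge0$ be a bound for
$|f(i)|$, $i<n_0$. There are $C=C(c_1,c_2,\alpha)$ and
$n_1=n_1(c_1,c_2,\alpha,n_0,M)$ such that, for every $n\ge n_1$ and every
partition $\lambda$ of $n$ with $\lambda_1\le\delta n$,
\[
\Pr\Bigl(|d_f-E_\lambda[d_f]|\ge n^{-\frac12+\varepsilon}E_\lambda[d_f]\Bigr)
\le\frac{32\,C}{1-\delta}\,n^{-2\varepsilon}.
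\]
\end{theorem}

\begin{proof}
For $n\ge2n_0$,
\begin{align*}
S_1&:=\sum_{i=1}^{n-1}f(i)\ge c_1\lfloor n/2\rfloor(n/2)^\alpha-n_0M,\\
S_2&:=\sum_{i=1}^{n-1}f(i)^2\le c_2^2\,n^{2\alpha+1}+n_0M^2.
\end{align*}
So $S_1>0$ and $S_2/S_1^2\le C/n$ for $n\ge n_1$, with $C$ and $n_1$
depending only on the stated parameters. By Chebyshev's inequality,
Theorem \ref{mean}, Proposition \ref{var} and \eqref{lower}, for every
$t>0$
\begin{equation}
\Pr\bigl(|d_f-E_\lambda[d_f]|\ge tE_\lambda[d_f]\bigr)
\le\frac{16\,S_2}{t^2c(\lambda)S_1^2}
\le\frac{32\,C}{t^2(n-\lambda_1)}.
\tag{4.3}\label{cheb}
\end{equation}
Take $t=n^{-\frac12+\varepsilon}$, and use $n-\lambda_1\ge(1-\delta)n$.
\end{proof}

The dependence of $n_1$ on the initial values of $f$ is implicit in
\cite[(5.7)]{AR}. It cannot be avoided: for a given $n$, a large enough
$f(1)$ makes $d_f/f(1)$ as close to $X_1$ as we please.

Inequality \eqref{cheb} holds for every shape with more than one row. Thus
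$d_f/E_\lambda[d_f]\to1$ in probability as soon as $n-\lambda_1\to\infty$.
Some condition on the shape is needed, since for $\lambda=(n-1,1)$ the
major index is uniform on $\{1,\dots,n-1\}$.

\section{Contents and Characters}

Lemma \ref{step} has a well-known algebraic counterpart. The Jucys--Murphy
elements $J_i=\sum_{k<i}(k,i)$ of the group algebra of $S_n$ satisfy
\[
J_{i+1}=s_iJ_is_i+s_i,\qquad s_i=(i,i+1).
\]
In the irreducible representation with character $\chi^\lambda$, the
eigenvalues of $J_i$ are the numbers $a_i(T)$, one for each standard
tableau $T$ of shape $\lambda$; see \cite{OV}. Taking traces gives
\[
E_\lambda[a_{i+1}-a_i]=\chi^\lambda(s_i)/\chi^\lambda(1).
\]
By Section 3 the left hand side is $1-2c(\lambda)$, and this is the formula
of Frobenius for a transposition. The value of $E_\lambda[a_i]$ which
appears in the proof of Theorem \ref{mean} was derived from that formula by
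Fulman \cite[Corollary 3.3]{Fu}, who studied character ratios along the
chain of shapes formed by the smallest entries of a tableau. Here the
deduction runs in the opposite direction.

\begin{thebibliography}{BKS}

\bibitem[AR]{AR} R. M. Adin and Y. Roichman,
{\it Descent functions and random Young tableaux},
Combin. Probab. Comput. 10 (2001), 187--201; arXiv:math/9910165.

\bibitem[BK]{BK} E. A. Bender and D. E. Knuth,
{\it Enumeration of plane partitions},
J. Combin. Theory Ser. A 13 (1972), 40--54.

\bibitem[BKS]{BKS} S. C. Billey, M. Konvalinka and J. P. Swanson,
{\it Asymptotic normality of the major index on standard tableaux},
Adv. in Appl. Math. 113 (2020), 101972; arXiv:1905.00975.

\bibitem[Fa]{Fa} W. Fang,
{\it Bijective proofs of character evaluations using the trace forest of
jeu de taquin}, S\'em. Lothar. Combin. 72 (2015), Article B72e.

\bibitem[Fu]{Fu} J. Fulman,
{\it Martingales and character ratios},
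Trans. Amer. Math. Soc. 358 (2006), 4533--4552; arXiv:math/0402409.

\bibitem[Ha]{Ha} M. D. Haiman,
{\it Dual equivalence with applications, including a conjecture of Proctor},
Discrete Math. 99 (1992), 79--113.

\bibitem[H]{H} P. A. H\"ast\"o,
{\it On descents in standard Young tableaux},
Electron. J. Combin. 7 (2000), \#R59.

\bibitem[MN]{MN} P.-L. M\'eliot and A. Nikeghbali,
{\it Asymptotics of the major index of a random standard tableau},
arXiv:2210.13022.

\bibitem[NPS]{NPS} J.-C. Novelli, I. Pak and A. V. Stoyanovskii,
{\it A direct bijective proof of the hook-length formula},
Discrete Math. Theor. Comput. Sci. 1 (1997), 53--67.

\bibitem[OV]{OV} A. Okounkov and A. Vershik,
{\it A new approach to representation theory of symmetric groups},
Selecta Math. (N.S.) 2 (1996), 581--605.

\bibitem[Ro]{Ro} Y. Roichman,
{\it A recursive rule for Kazhdan--Lusztig characters},
Adv. Math. 129 (1997), 25--45.

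\bibitem[St]{St} R. P. Stanley,
{\it Enumerative Combinatorics, Volume 2},
Cambridge Univ. Press, Cambridge, 1999.

\end{thebibliography}
\end{document}
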